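\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[subsection]
\newtheorem{dfn}[ntn]{Definition}
\newtheorem{rem}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\dr}{\dashrightarrow}

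\title[Isotrivial Families of Smooth Curves]{Isotrivial Families of Smooth Curves on Surfaces of Picard Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Isotrivial families, Moduli of curves}
\subjclass[2020]{14J28, 14H10, 14C20}

\begin{document}
\begin{abstract}
We ask whether a smooth curve on a non-uniruled complex surface of Picard rank one can move in its linear system without changing its isomorphism class. Chen and Gounelas proved that this is impossible in a base point free primitive polarization, and they left the multiples of the polarization open. We show that for K3 surfaces it is impossible in every multiple and in every degree.

For surfaces of general type the answer is the opposite. For each odd prime $n$ we construct a surface whose group of numerical divisor classes is generated by an ample, base point free line bundle $H$, and on which $|nH|$ contains infinitely many isomorphic smooth curves.
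\end{abstract}
\maketitle

\section*{Introduction}
This note is about the variation in moduli of the curves in a linear system. Let $S$ be a smooth projective complex surface and let $L$ be an ample line bundle on $S$. The smooth members of $|L|$ have a common genus $g$ and define a moduli map $|L|_{\rm sm}\to M_g$. If $g\geq 2$, then a fiber of positive dimension gives a dominant rational map from a product of two curves to $S$. Such fibers occur on the projective plane, on Fermat surfaces and on isotrivial fibrations. It is natural to ask whether they can occur when $S$ is not uniruled and has Picard rank one.

Chen and Gounelas proved that the moduli map of $|H|$ is quasi-finite if $\NS(S)=\Z H$, with $H$ ample and base point free and $K_S+H$ nef (\cite[Thm.~A]{CG26}). Their proof uses that all members of $|H|$ are integral, and they state the case of $|nH|$, $n\geq 2$, as an open problem. For K3 surfaces some partial results are available; see \cite[\S 3]{CG26} for an overview. The moduli map is generically finite (\cite{DH22}, together with work of Bakker). In Picard rank one it is quasi-finite for large $g$ by the restriction theorems for the tangent bundle, and for $H^2=20$ or $H^2\geq 24$ by Totaro's results on Bott vanishing (\cite{Tot20}). These arguments are infinitesimal. They cannot cover all cases, since for instance $H^0(C,T_S|_C)\neq 0$ whenever $C$ is cut out on a quartic $S$ by a quartic in its Jacobian ideal.

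We prove two results. The first is that the theorem of Chen and Gounelas does not extend to multiples on arbitrary surfaces of Picard rank one. For every odd prime $n$ there is a surface $S$ with ample canonical class and $\Num(S)=\Z H$, with $H$ ample and base point free, such that the moduli map of $|nH|$ has a fiber of positive dimension (Theorem \ref{Examples}). These surfaces have torsion in their N\'eron-Severi groups, and we do not know whether that can be avoided. The second result is that on a K3 surface of Picard rank one the moduli map of every ample linear system is quasi-finite (Theorem \ref{Main}). There is no restriction on the degree, on the multiple or on the endomorphisms of the Hodge structure.

In \cite{CG26} the problem for K3 surfaces is reduced to three cases, which are deferred to a sequel with Dutta. That reduction quotes \cite[Prop.~8.6]{CDS20} in a form to which there is a counterexample (Example \ref{Kummer}). We therefore do not use it, and we treat all $n\geq2$ directly. The method is to realize the isomorphisms between the curves by projective transformations and to study these at the points where the family degenerates. In low genus we also use Hodge groups, following an idea of Schoen and Moonen (\cite{Sch96}, \cite{Moo18}).

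The note is arranged as follows. Section \ref{SecBasic} contains the definitions and a source of examples, from which we obtain the surfaces of general type in Section \ref{SecEx}. In Section \ref{SecHodge} we state the theorem on K3 surfaces and prove a lower bound for the genus of an isotrivial family. Section \ref{SecLarge} deals with K3 surfaces of degree at least six. In the last section we treat quartics and double planes and finish the proof.
\newline
\newline
{\bf Notations}
\newline
\newline
All varieties are defined over $\C$. We use additive notation for line bundles. For a surface $S$ we denote by $\Num(S)$ the quotient of $\NS(S)$ by its torsion subgroup. The gonality of a smooth curve $C$ is denoted by $\gon(C)$, and contraction with a vector field $\xi$ by $\iota_\xi$.

A Hodge structure of weight one is always rational, polarizable and of type $\{(1,0),(0,1)\}$. If a finite abelian group acts on a complex vector space $V$, then $V_\chi$ is the eigenspace of the character $\chi$.

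\section{Isotrivial Families}\label{SecBasic}
\subsection{Definitions}
\begin{dfn}\label{DefIso}
Let $L$ be an ample line bundle on a smooth projective surface $S$. An \emph{isotrivial family of smooth curves in} $|L|$ is a dominant rational map
$$\varphi\colon C\times D\dr S,$$
where $C$ and $D$ are smooth connected projective curves, such that for general $\tau\in D$ the map $\varphi_\tau\colon C\to S$ is an embedding whose image belongs to $|L|$.
\end{dfn}
The map $\tau\mapsto\varphi_\tau(C)$ extends to a morphism $D\to|L|$, whose value at $\tau$ we denote by $C_\tau$. We are always free to replace $D$ by a finite cover.
\begin{rem}\label{Fibers}
Suppose that the smooth members of $|L|$ have genus at least $2$. Then such a family exists if and only if the moduli map is not quasi-finite. Indeed, over a curve contained in a fiber, the scheme of isomorphisms from a fixed member to the universal curve is finite and surjective. One takes for $D$ the smooth projective model of a dominating component. The converse is clear.
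\end{rem}

\subsection{Covers of the Plane Branched along Tangents of a Conic}\label{Covers}
Fix integers $n\geq2$ and $r\geq4$ and distinct complex numbers $a_1,\dots,a_r$. For $j=1,2$ let
$$\Lambda_j=\bigl\{(q(a_1):\dots:q(a_r))\ \big|\ 0\neq q\in\C[T],\ \deg q\leq j\bigr\}\subset\P^{r-1}.$$
Let $\tilde C$ and $\tilde S$ be the preimages of the line $\Lambda_1$ and of the plane $\Lambda_2$ under the map $(x_i)\mapsto(x_i^n)$. The coordinate hyperplanes cut a normal crossing divisor on $\Lambda_j$. Hence $\tilde C$ and $\tilde S$ are smooth complete intersections, and at most two coordinates vanish at any point of $\tilde S$. They are Galois covers of $\Lambda_1$ and $\Lambda_2$ with group $M=\boldsymbol\mu_n^r/\boldsymbol\mu_n$. The character group of $M$ is
$$M^\vee=\bigl\{\chi\in(\Z/n\Z)^r\ \big|\ \textstyle\sum\chi_i=0\bigr\}.$$
For $y\in\C\setminus\{a_1,\dots,a_r\}$ let $\tilde C_y\in|\O_{\tilde S}(n)|$ be the preimage of the line $q(y)=0$ in $\Lambda_2$.

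\begin{lem}\label{Constant}
The curves $\tilde C_y$ are pairwise distinct, and each of them is $M$-equivariantly isomorphic to $\tilde C$.
\end{lem}
\begin{proof}
The lines $q(y)=0$ are distinct. On such a line we have $q=(T-y)\ell$ with $\deg\ell\leq1$. So multiplying $x_i$ by an $n$-th root of $a_i-y$ maps $\tilde C$ isomorphically onto $\tilde C_y$.
\end{proof}

The following description of the cohomology goes back to Terasoma (\cite{Ter88}).
\begin{lem}\label{Cohomology}
The space $H^2(\tilde S,\C)^M$ has dimension one, and for $\chi\neq0$ one has $H^2(\tilde S,\C)_\chi\cong\bigwedge^2H^1(\tilde C,\C)_\chi$.
\end{lem}
\begin{proof}
Coordinatewise multiplication defines a finite morphism $\tilde C\times\tilde C\to\tilde S$ over the double cover $\Lambda_1\times\Lambda_1\to\Lambda_2$. Its degree is $2|M|$. It is invariant under the antidiagonal action of $M$ and under the exchange of the factors. Hence $\tilde S$ is the quotient by the group of order $2|M|$ which these generate. Now take invariants in the K\"unneth decomposition.
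\end{proof}

\begin{exa}\label{Kummer}
For $n=2$ and $r=6$ the surface $\tilde S$ is an intersection of three quadrics in $\P^5$, so it is a K3 surface. It is the classical model of a Jacobian Kummer surface. The curves $\tilde C_y$ are smooth intersections of four quadrics, of genus $17$ and self-intersection $32$. Their gonality is at least $8$ (\cite[Exercise 4.12]{Laz97}), so their Clifford index is at least $5$ (\cite{CM91}).

In \cite[\S3]{CG26}, Proposition 8.6 of \cite{CDS20} is quoted as follows: a curve on a K3 surface with self-intersection at least $20$ and Clifford index greater than $2$ is isomorphic to only finitely many members of its linear system. By Lemma \ref{Constant} this is false without a further hypothesis.
\end{exa}

\section{Surfaces of General Type}\label{SecEx}
\subsection{The Construction}
We will divide $\tilde S$ by a subgroup of $M$, chosen so that the quotient is smooth and has Picard rank one.

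Let $n$ be an odd prime and take $r=n^2+3$. We index the last $n^2$ coordinates by the points of $\F_n^2$. Let $B_0\subset M^\vee$ consist of the characters supported on the first three coordinates. Let $B_1$ consist of the vectors which vanish on the first three coordinates and are given by an affine linear function on $\F_n^2$. The values of such a function add up to zero, so $B_1\subset M^\vee$. The group $B=B_0\oplus B_1$ has the following properties.
\begin{enumerate}
\item[(i)] For $i\neq j$ the map $B\to\F_n^2$, $\chi\mapsto(\chi_i,\chi_j)$, is surjective.
\item[(ii)] Every $\chi\in B\setminus B_0$ has at least $n^2-n\geq6$ non-zero entries.
\end{enumerate}
\begin{ntn}
We denote by $N\subset M$ the common kernel of the characters in $B$, and we put $S=\tilde S/N$.
\end{ntn}

\subsection{The Picard Rank}
Suppose that $\chi\neq 0$ has $s$ non-zero entries. Then $V_\chi=H^1(\tilde C,\C)_\chi$ is an eigenspace in the cohomology of a cyclic cover of $\P^1$ with $s$ branch points, and $\dim V_\chi=s-2$. We need the following fact (\cite[Thm.~5.1.1]{Roh09}). If $\chi$ has order greater than $2$ and both Hodge numbers $p,q$ of $V_\chi$ are positive, then the connected algebraic monodromy group of $V_\chi$, as the branch points vary, is $\SU(p,q)$.

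\begin{thm}\label{Examples}
Let $n$ be an odd prime and let $a_1,\dots,a_r$ be very general. Then $S$ is a smooth projective surface with ample canonical class, and $\Num(S)=\Z H$ for an ample and base point free line bundle $H$. The linear system $|nH|$ contains an isotrivial family of smooth curves.
\end{thm}
\begin{proof}
{\bf Step 1:} {\it The surface and the curves.} The stabilizer in $M$ of a point of $\tilde S$ is contained in the subgroup which scales two of the coordinates. By (i) this subgroup meets $N$ trivially. Hence $N$ acts freely and $S$ is smooth. Its canonical class is ample because $K_{\tilde S}=\O((r-3)n-r)$ is ample.

As $B_0\subset B$, we can linearize $\O_{\tilde S}(1)$ so that $x_1,x_2,x_3$ are $N$-invariant. It then descends to an ample line bundle $H$ on $S$. These three sections have no common zero, so $H$ is base point free. All $x_i^n$ are invariant sections of $\O_{\tilde S}(n)$. By Lemma \ref{Constant} the curves $\tilde C_y/N$ are distinct smooth members of $|nH|$, all isomorphic to $\tilde C/N$.

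\smallskip\noindent
{\bf Step 2:} {\it The Picard rank is one.} We have $H^2(S,\C)=\bigoplus_{\chi\in B}H^2(\tilde S,\C)_\chi$, and the subspace $\NS(S)_\C$ is stable under $M$. By Lemma \ref{Cohomology} it suffices to show that it meets $\bigwedge^2V_\chi$ trivially for $0\neq\chi\in B$.

If $\chi\in B_0$, then $\dim V_\chi\leq1$ and there is nothing to prove. Otherwise $p+q=\dim V_\chi\geq4$ by (ii). If $pq=0$, then $\bigwedge^2V_\chi$ has no non-zero class of type $(1,1)$. Assume that $pq\neq0$. As the $a_i$ are very general, $\NS(S)$ is fixed by a subgroup of finite index in the monodromy group. Since $n$ is odd, the part of $\NS(S)_\C$ in $\bigwedge^2V_\chi$ is then fixed by $\SU(p,q)$. This group has no non-zero invariants in $\bigwedge^2V_\chi$ when $p+q\geq3$.

\smallskip\noindent
{\bf Step 3:} {\it The class $H$ is a generator.} By the Lefschetz hyperplane theorem the hyperplane class of a smooth complete intersection surface is not divisible in $H^2(\tilde S,\Z)$, and this group is torsion free. Hence $H$ is not divisible in $\Num(S)$.
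\end{proof}

\begin{rem}
One has $H^2=n^3$. The fundamental group of $S$ is $N$, which has order $n^{n^2-3}$, so $\NS(S)$ is not torsion free.
\end{rem}

\section{K3 Surfaces and Products of Curves}\label{SecHodge}
\subsection{Statement of the Result}
From now on $S$ is a projective K3 surface with $\Pic(S)=\Z H$ and $H$ ample.

\begin{thm}\label{Main}
For every $n\geq1$ the moduli map $|nH|_{\rm sm}\to M_g$, where $g=n^2H^2/2+1$, is quasi-finite.
\end{thm}

The case $n=1$ is \cite[Thm.~A]{CG26}. The proof for $n\geq2$ occupies the rest of the note. We will use the following standard facts (\cite{SD74} and \cite[Ch.~2 and Ch.~15]{Huy16}).
\begin{enumerate}
\item[(a)] All members of $|H|$ are integral, $S$ contains no smooth rational curve, and $H^1(S,jH)=0$ for all $j\in\Z$.
\item[(b)] If $H^2\geq4$, then $H$ is very ample and $\Aut(S)$ is trivial.
\item[(c)] If $H^2=2$, then $|H|$ makes $S$ a double plane branched along a smooth sextic. The group $\Aut(S)$ is generated by the covering involution, which acts by $-1$ on $H^0(S,K_S)$.
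\end{enumerate}

\begin{ntn}\label{NotA}
Let $\varphi\colon C\times D\dr S$ be an isotrivial family of smooth curves in $|nH|$. For general $\tau$ we have $n\varphi_\tau^*H=K_C$ by adjunction. As $K_C$ has finitely many $n$-th roots, $\varphi_\tau^*H$ is independent of $\tau$. We denote it by $A$.
\end{ntn}

\subsection{A Lower Bound for the Genus}
Let $T\subset H^2(S,\Q)$ be the orthogonal complement of $H$. It is an irreducible Hodge structure of dimension $21$. When its endomorphism field is $\Q$, Moonen showed that a product of curves dominating $S$ has both genera at least $512$ (\cite{Moo18}, see also \cite[\S3]{CG26}). We need a bound which allows real multiplication.

\begin{prp}\label{HodgeBound}
Let $U$ and $U'$ be Hodge structures of weight one. If there is a non-zero morphism $T\to U\otimes U'$, then $\dim U\geq28$.
\end{prp}
\begin{proof}
By Zarhin's theorem (\cite{Zar83}) the endomorphism algebra $E$ of $T$ is a totally real field or a CM field. In the first case the Hodge group of $T$ is the restriction of scalars of the special orthogonal group of $T$ over $E$. As $21$ is odd we are in this case. Put $s=\dim_ET$. The Lie algebra $\mathfrak h$ of the Hodge group satisfies
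$$\mathfrak h_\C=\bigoplus_{\sigma\colon E\to\mathbb R}\mathfrak{so}(s)_\sigma .$$
Both $T^{2,0}$ and $T^{0,2}$ lie in the eigenspace of one embedding $\sigma_0$, so $s\in\{3,7,21\}$. For $\sigma\neq\sigma_0$ the real form of $\mathfrak{so}(s)_\sigma$ is compact.

The Lie algebra $\mathfrak g$ of the Hodge group of $U\oplus U'$ is reductive and maps onto $\mathfrak h$. So we may view $\mathfrak h$ as a direct factor of $\mathfrak g$. Let $\theta\in\mathfrak g_\C$ be the element which acts by $(p-q)/2$ on classes of type $(p,q)$. Its component in $\mathfrak{so}(s)_{\sigma_0}$ has eigenvalues $1,0,\dots,0,-1$ on the standard representation. The eigenvalues of $\theta$ on $U_\C\oplus U'_\C$ are $\pm\frac12$. Hence on each irreducible $\mathfrak{so}(s)_{\sigma_0}$-constituent of this space the eigenvalues of that component differ by at most $1$. Such a constituent is therefore trivial or the spin representation $\Delta_{\sigma_0}$. By Galois conjugation the same holds for every $\sigma$.

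In particular $U'_\C$ does not contain a standard representation. As $T\subset U\otimes U'$, the algebra $\mathfrak h$ acts non-trivially on $U$. So $U_\C$ contains $\bigotimes_{\sigma\in I}\Delta_\sigma$ for some non-empty set $I$, together with all its Galois conjugates.

If $s=21$, this gives $\dim U\geq2^{10}$. Suppose that $|I|\geq2$. For $s=7$ we get $\dim U\geq64$. For $s=3$, either $|I|=7$ or $I$ has at least $7$ conjugates, and we get $\dim U\geq28$.

Suppose finally that $|I|=1$, so that all $\Delta_\sigma$ occur in $U_\C$ with the same positive multiplicity. This multiplicity is even. For $s=7$ this holds because $\Delta_\sigma$ is orthogonal while $U$ carries an invariant symplectic form. For $s=3$ it holds because the two-dimensional representation of the compact form of $\mathfrak{so}(3)$ is quaternionic. We obtain $\dim U\geq2\cdot3\cdot8$ and $\dim U\geq2\cdot7\cdot2$ respectively.
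\end{proof}

\begin{cor}\label{Genus}
If there is a dominant rational map $C\times D\dr S$, then the Jacobian of $C$ has a simple isogeny factor of dimension at least $14$.
\end{cor}
\begin{proof}
Pull-back embeds $T$ in the second cohomology of a blow-up of $C\times D$. As $T$ contains no Hodge classes, it embeds in $H^1(C,\Q)\otimes H^1(D,\Q)$. Apply the proposition to a suitable irreducible summand of $H^1(C,\Q)$.
\end{proof}

\section{K3 Surfaces of Degree at Least Six}\label{SecLarge}
In this section we assume that $H^2\geq6$, that $n\geq2$, and that $\varphi$ is an isotrivial family of smooth curves in $|nH|$. If $(H^2,n)=(6,2)$, then $g=13$, so this case is excluded by Corollary \ref{Genus}. The map $\varphi$ is defined at the generic point of every fiber $C\times\{\tau\}$, and it sends this fiber to a point or to a curve.

\subsection{Contracted Fibers}
\begin{lem}\label{GonMult}
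If $\varphi$ contracts $C\times\{\tau\}$ to a point $P$, then $\gon(C)\leq\mult_PC_\tau$.
\end{lem}
\begin{proof}
Put $\nu=\mult_PC_\tau$ and let $t$ be a local coordinate on $D$ at $\tau$. Take $u=\sigma_1/\sigma_0$, where $\sigma_0,\sigma_1\in H^0(S,H)$, $\sigma_0(P)\neq0$, and $\sigma_1$ is general among the sections vanishing at $P$. The curve $u=0$ meets $C_\tau$ at $P$ with multiplicity $\nu$. Hence for small $t$ and $\epsilon$ the curves $C_t$ and $u=\epsilon$ have at most $\nu$ common points in a fixed neighborhood of $P$.

Expand $u\circ\varphi=\sum_{i\geq1}u_it^i$ with $u_i\in\C(C)$. The function $u$ is not constant on a general $C_t$, so there is a smallest $j$ for which $u_j$ is not constant. For general $\kappa\in\C$ the equation $u_j=\kappa$ has $\deg u_j$ simple solutions on $C$. They deform to solutions of
$$u\circ\varphi_t=\sum_{i<j}u_it^i+\kappa t^j,$$
whose images tend to $P$ as $t\to0$. Since $\varphi_t$ is injective for small $t\neq 0$, we get $\deg u_j\leq\nu$.
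\end{proof}

\begin{lem}\label{NoContr}
No fiber $C\times\{\tau\}$ is contracted by $\varphi$.
\end{lem}
\begin{proof}
By \cite{GL87} the Clifford index of a smooth curve on a K3 surface either equals $\lfloor(g-1)/2\rfloor$ or is computed by the restriction of a line bundle on the surface. Here $\lfloor(g-1)/2\rfloor\geq(n-1)H^2$. The restrictions which contribute to the Clifford index are those of $jH$ with $0<j<n$, and they give $j(n-j)H^2-2$. Hence $\gon(C)\geq(n-1)H^2$.

A point of multiplicity $\nu$ on an integral curve in $|jH|$ satisfies $\nu(\nu-1)\leq j^2H^2+2$ by the genus formula. For $H^2\geq8$ this implies $\nu<jH^2/2$, and for $H^2=6$ it implies $\nu\leq3j$. We add these bounds over the components of $C_\tau$. In the first case $\mult_PC_\tau<nH^2/2\leq(n-1)H^2$. In the second case $n\geq3$, so $\mult_PC_\tau\leq3n<6(n-1)$. The claim follows from Lemma \ref{GonMult}.
\end{proof}

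\subsection{Multiple Members}
Pull-back by $\varphi$ gives a homomorphism
$$\rho\colon H^0(S,H)\otimes\O_D\to H^0(C,A)\otimes\mathcal M,$$
where the line bundle $\mathcal M$ on $D$ is chosen so that $\rho_\tau\neq0$ for all $\tau$. For general $\tau$ the map $\rho_\tau$ is an isomorphism, because $n\geq2$ and $H^1(S,(1-n)H)=0$. Let $e_\tau$ be the order of vanishing of $\det\rho$ at $\tau$ and put $c=\deg\mathcal M$. Then
\begin{equation}\label{DetDeg}
\sum_\tau e_\tau=\bigl(H^2/2+2\bigr)c .
\end{equation}

\begin{lem}\label{Multiple}
The map $\varphi$ is a morphism and $\varphi^*H=A\boxtimes\mathcal M$. If $e_\tau=0$, then $\varphi_\tau$ is an embedding. If $e_\tau>0$, then $\varphi_\tau$ has degree $n$ onto a smooth curve $\Gamma\in|H|$, and $\ker\rho_\tau$ is spanned by the equation of $\Gamma$.
\end{lem}
\begin{proof}
If $e_\tau=0$, then $\varphi_\tau$ is given by the very ample complete linear system $|A|$. Let $e_\tau>0$. By Lemma \ref{NoContr} the image of the fiber is a curve $\Gamma$, and every element of $\ker\rho_\tau$ vanishes on it. As the members of $|H|$ are integral, $\Gamma\in|H|$ and $\ker\rho_\tau$ has dimension one.

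So the image of $\rho_\tau$ is a hyperplane in $H^0(C,A)$, and its base divisor has degree $\epsilon\leq1$. The number $nH^2-\epsilon$ equals $H^2$ times the degree of $C\to\Gamma$. Hence $\epsilon=0$ and this degree is $n$. In particular $\varphi$ has no base points and $\varphi^*H=A\boxtimes\mathcal M$.

Take $x\in H^0(C,A)$ outside the image of $\rho_\tau$. As $A$ is very ample, the ratio of $x$ and a section from $\Gamma$ generates $\C(C)$ over $\C(\Gamma)$. So $1,x,\dots,x^{n-1}$ define an injection
$$\bigoplus_{j=0}^{n-1}\O_\Gamma(-jH)\to\varphi_{\tau*}\O_C .$$
Both sides have rank $n$ and Euler characteristic $-n^2H^2/2$, so this is an isomorphism. Thus $C\to\Gamma$ is flat, and $\Gamma$ is smooth because $C$ is.
\end{proof}

\begin{prp}\label{Large}
If $H^2\geq6$ and $n\geq2$, then $|nH|$ contains no isotrivial family of smooth curves.
\end{prp}
\begin{proof}
Let $\varphi$ be such a family. From $(\varphi^*H)^2=2cnH^2$ we get $\deg\varphi=2nc$, so $c>0$. The derivative of $\varphi$ along $C$ is a section of $\varphi^*T_S\otimes{\rm pr}_C^*K_C$. The second Chern number of this bundle is $24\deg\varphi=48nc$. By Lemma \ref{Multiple} the zeros of the section are the ramification points of the maps $\varphi_\tau$ with $e_\tau>0$. In particular they are isolated.

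Fix such a $\tau$, with local coordinate $t$. There is a family of sections $x(t)\in H^0(S,H)$ such that $x(0)$ is the equation of $\Gamma$ and $\rho(x(t))$ is divisible by $t^{e_\tau}$. Near a point of $\Gamma$ we trivialize $H$ and use as coordinates on $S$ the function $x(t)$ and a function $u$ which restricts to a coordinate on $\Gamma$. In these coordinates one component of our section is divisible by $t^{e_\tau}$, and the other restricts on $t=0$ to the derivative of $C\to\Gamma$. So a point of ramification index $i$ is a zero of length at least $e_\tau(i-1)$.

By the Hurwitz formula the ramification divisor of $C\to\Gamma$ has degree $n(n-1)H^2$. With \eqref{DetDeg} we obtain
$$48nc\geq\bigl(H^2/2+2\bigr)c\cdot n(n-1)H^2,$$
that is, $(n-1)H^2(H^2+4)\leq96$. As $(6,2)$ has been excluded, $(H^2,n)=(8,2)$. Then $C$ has genus $17$, and since $c>0$ it maps onto a smooth curve $\Gamma$ of genus $5$. So its Jacobian is isogenous to a product of abelian varieties of dimensions $5$ and $12$. This contradicts Corollary \ref{Genus}.
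\end{proof}

\begin{rem}
The pair $(8,2)$ is the one which occurs in Example \ref{Kummer}.
\end{rem}

\section{Quartics and Double Planes}
\subsection{Reduction to a Problem on Forms}\label{Reduction}
Put $\delta=1$ if $H^2=4$ and $\delta=3$ if $H^2=2$. Let $R$ be the polynomial ring in four variables of degrees $1,1,1,\delta$ and put $W={\rm Proj}\,R$. The section ring of $(S,H)$ is $R/(F)$ with $\deg F=\delta+3$.

Let $\varphi$ be an isotrivial family of smooth curves in $|nH|$ with $n\geq2$. By Corollary \ref{Genus} we have $n\geq3$ if $\delta=1$ and $n\geq4$ if $\delta=3$. We identify $C$ with a general member of the family, given by $F=G=0$ with $\deg G=n$. As $H^1(S,jH)=0$ for all $j$, the section ring of $(C,A)$ is $R/(F,G)$.

Over the field $\C(D)$ the map $\varphi$ identifies this ring with the section ring of the generic member (see Notation \ref{NotA}). Neither ring has relations in degree at most $\delta$. So $\varphi$ is induced by a graded automorphism $\gamma^*$ of $R\otimes\C(D)$, and $\gamma^*F$ lies in the ideal $(F,G)$. The surface $\gamma^*F=0$ must vary with the point of $D$. Otherwise $\varphi_\tau$ would be independent of $\tau$, since $\Aut(S)$ is finite.

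\begin{lem}\label{Pencil}
One has $n<\delta+3$.
\end{lem}
\begin{proof}
If $n>\delta+3$, then $\gamma^*F$ is a multiple of $F$, which we have just excluded. Let $n=\delta+3$. Then $\gamma^*F$ moves in the pencil spanned by $F$ and $G$, so the general member of this pencil is isomorphic to $S$. The pairs consisting of a member and an isomorphism from it to $S$ form a curve. Let $D'$ be the smooth projective model of the image of $D$ in this curve. The map $\varphi$ factors through $C\times D'$, and $D'\to\P^1$ has degree at most $|\Aut(S)|\leq2$.

If the degree is $1$, then $D'$ is rational. If it is $2$, then $W$ is birational to the quotient of $S\times D'$ by the product of the two involutions. Each of them acts by $-1$ on the holomorphic forms of top degree. A non-zero holomorphic $1$-form on $D'$ would thus give a non-zero holomorphic $3$-form on a smooth model of the rational variety $W$. So $D'$ is again rational. But then $S$ is uniruled, which is absurd.
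\end{proof}

We are left with $(H^2,n)=(4,3)$, $(2,4)$ and $(2,5)$. As $F$ is irreducible, $\gamma^*F$ is not a multiple of $G$. After passing to a cover of $D$ and rescaling $\gamma$ we may assume that
\begin{equation}\label{Basic}
\gamma^*F=F+mG,
\end{equation}
where $m$ is a form of degree $\delta+3-n$ whose coefficients lie in $\C(D)$ and are not all constant.

For $\delta=1$ we view $\gamma$ as an element of $\GL_4(\C(D))$. For $\delta=3$ we write $F=w^2-f$ and $G=2hw-k$, where $f,h,k$ are ternary forms of degrees $6,n-3,n$. Completing the square in \eqref{Basic} gives
\begin{equation}\label{BasicSextic}
\gamma^*w=\pm(w+mh),\qquad\gamma^*f=f+mk+m^2h^2 .
\end{equation}
In this case we also denote by $\gamma$ the induced element of $\GL_3(\C(D))$. We will show in both cases that $\det\gamma$ vanishes at every pole of $m$.

\subsection{Leading Forms}\label{Leading}
Fix a pole of $m$, of order $\mu>0$, and a local coordinate $t$ at this point. Put $\O=\C[[t]]$. For a non-zero form $\Phi$ with coefficients in $\C((t))$ we write $v(\Phi)$ for its order in $t$ and $\ini(\Phi)$ for the coefficient of $t^{v(\Phi)}$. The map $\ini$ is multiplicative. We put $m_0=\ini(m)$.

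By the theorem on elementary divisors
$$\gamma=\gamma_1\cdot{\rm diag}(t^{\la_0},t^{\la_1},\dots)\cdot\gamma_2,\qquad\la_0\leq\la_1\leq\cdots,$$
with $\gamma_1$ and $\gamma_2$ invertible over $\O$. Thus $v(\det\gamma)=\sum\la_i$. We denote by $X_0,X_1,\dots$ the coordinates over $\O$ defined by $\gamma_2$, and also their reductions modulo $t$. We give $X_i$ the \emph{weight} $\la_i$.

Let $\Phi$ be the quartic $F$ or the sextic $f$. Then
$$\gamma^*\Phi=\tilde\Phi(t^{\la_0}X_0,t^{\la_1}X_1,\dots),$$
where $\tilde\Phi=\gamma_1^*\Phi$ has coefficients in $\O$ and its reduction $\bar\Phi$ is projectively equivalent to $\Phi$. Put $P=(1:0:\dots:0)$. We will use the following observations.
\begin{enumerate}
\item[(L1)] Every monomial of $\ini(\gamma^*\Phi)$ has weight at most $v(\gamma^*\Phi)$. Every monomial of $\bar\Phi$ has weight at least $v(\gamma^*\Phi)$.
\item[(L2)] If $\la_0=\la_1$, then $\ini(\gamma^*\Phi)$ is obtained from $\bar\Phi$ by setting the variables of weight greater than $\la_0$ equal to zero. Indeed, $\bar\Phi$ does not vanish on any line.
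\item[(L3)] Let $\la_0<\la_1$ and let $X_l$ be the last variable. As $\bar\Phi$ is smooth, it contains a monomial $X_0^{\deg\Phi-1}X_i$. Hence
$$v(\gamma^*\Phi)\leq(\deg\Phi-1)\la_0+\la_l .$$
By (L1) the only monomial of $\ini(\gamma^*\Phi)$ which can involve $X_l$ is $X_0^{\deg\Phi-1}X_l$. So $\ini(\gamma^*\Phi)$ has multiplicity at least $\deg\Phi-1$ at $(0:\dots:0:1)$.
\end{enumerate}

\subsection{Cubic Sections of a Quartic}
\begin{prp}\label{Quartic}
If $(H^2,n)=(4,3)$, then $\det\gamma$ vanishes at every pole of $m$.
\end{prp}
\begin{proof}
As $C$ is smooth, no singular point of the cubic surface $G=0$ lies on $S$. So its singularities are isolated and $G$ is irreducible. By \eqref{Basic} we have $v(\gamma^*F)=-\mu$ and $\ini(\gamma^*F)=m_0G$.

\smallskip\noindent
{\bf Step 1:} {\it One has $\la_0+\la_3\geq2\la_2$.} If $\la_0=\la_1$, then by (L2) the form $m_0G$ is a binary quartic, the equation of a plane section of $S$, or $\bar F$. None of these has an irreducible cubic factor. So $\la_0<\la_1$, and by (L3) the cubic is singular at $p=(0:0:0:1)$. In particular $p\notin S$.

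The cubic is not singular along the line $X_0=X_1=0$. So $G$ has a monomial of degree at least $2$ in $X_2,X_3$. Write ${\rm wt}$ for the largest weight of a monomial in a form. Then ${\rm wt}(G)\geq\la_0+2\la_2$ and ${\rm wt}(m_0)\geq\la_0$. By (L1) and (L3),
\begin{equation}\label{Chain}
2\la_0+2\la_2\leq{\rm wt}(m_0)+{\rm wt}(G)\leq-\mu\leq3\la_0+\la_3 .
\end{equation}
This proves the claim, and it also shows that $\la_3>\la_2$.

\smallskip\noindent
{\bf Step 2:} {\it One has $\la_1+3\la_2\geq0$.} Let $\Pi$ be the plane $m=0$ over $\C((t))$ and let $\Pi'$ be its image under ${\rm diag}(t^{\la_i})$. Both define saturated submodules of rank $3$ in $\O^4$. Choose coordinates $Y_1,Y_2,Y_3$ on these modules in which the map $\Pi\to\Pi'$ is ${\rm diag}(t^{e_1},t^{e_2},t^{e_3})$ with $e_1\leq e_2\leq e_3$. By \eqref{Basic},
$$F|_\Pi(Y_1,Y_2,Y_3)=\tilde F|_{\Pi'}(t^{e_1}Y_1,t^{e_2}Y_2,t^{e_3}Y_3).$$
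The reductions $Q$ of $F|_\Pi$ and $Q'$ of $\tilde F|_{\Pi'}$ are plane sections of $S$, so they are irreducible. If $Y_i$ has weight $e_i$, then the monomials of $Q$ have weight $\leq0$ and those of $Q'$ have weight $\geq0$. Now $Q$ has a monomial not involving $Y_1$, and $Q'$ has one not involving $Y_3$. Hence $e_2=0$. Also $Q'$ involves $Y_1$, so $e_1+3e_3\geq0$.

Some primitive vector of $\Pi$ has $X_0$ or $X_1$ equal to a unit, so $e_1\leq\la_1$. Next, a primitive vector which does not reduce to $p$ has an image of order at most $\la_2$. If $e_3=0$, we apply this to a suitable vector with $Y_1=0$ and get $e_3\leq\la_2$. If $e_3>0$, then $Q$ does not contain $Y_3^4$. So the third basis vector of $\Pi$ reduces to a point of $S$, which is not $p$, and again $e_3\leq\la_2$. Therefore $\la_1+3\la_2\geq e_1+3e_3\geq0$.

\smallskip\noindent
{\bf Step 3:} {\it Exclusion of equality.} By Steps 1 and 2 we have $\sum\la_i\geq\la_1+3\la_2\geq0$. Suppose that $\sum\la_i=0$. Then $\la_1=e_1=-3e_3$ and $\la_2=e_3$, and equality holds throughout \eqref{Chain}. So $m_0$ is a multiple of $X_0$ and ${\rm wt}(G)=\la_0+2\la_2$. As $X_0$ does not divide $G$, we get $3\la_1\leq\la_0+2\la_2$. Together with $\la_0<\la_1$ this forces $e_3>0$.

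The only monomial of $Q'$ involving $Y_1$ is then $Y_1Y_3^3$. So $Q'$ has a triple point at $(1:0:0)$, which is the only singular point of this irreducible quartic. Every primitive vector of $\Pi$ has an image of order at most $e_3<\la_3$. Hence $\Pi'$ reduces to the plane on which the last coordinate vanishes. Since $-\mu=3\la_0+\la_3$, the form $\bar F$ contains none of $X_0^4$, $X_0^3X_1$, $X_0^3X_2$ by (L1). So this plane is tangent to $\bar F=0$ at $P$, and the triple point of $Q'$ is $P$.

As $\Pi$ reduces to $X_0=0$, it contains a primitive vector on which both $Y_1$ and $X_1$ are units. The image of this vector has order $e_1$ and reduces to the triple point. But its coordinate $t^{\la_1}X_1$ also has order $e_1$, so it does not reduce to $P$. This is a contradiction.
\end{proof}

\subsection{Curves on a Double Plane}
\begin{prp}\label{Sextic}
If $H^2=2$ and $n\in\{4,5\}$, then $\det\gamma$ vanishes at every pole of $m$.
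\end{prp}
\begin{proof}
The restriction of $f$ to a line or to a smooth conic is not a square, because $f$ is smooth and $S$ contains no smooth rational curve.

Suppose first that $h=0$. Then $k$ is a smooth plane curve and $\ini(\gamma^*f)=m_0k$. This form is reducible and has no point of multiplicity greater than $3$, which contradicts (L2) or (L3). So $h\neq0$, and $C$ maps birationally onto its image in the plane. By \eqref{BasicSextic} we have $v(\gamma^*f)=-2\mu$ and $\ini(\gamma^*f)=(m_0h)^2$. This is a square, so $\la_0<\la_1$ by (L2). We assume that $\la_0+\la_1+\la_2\leq0$ and derive a contradiction.

\smallskip\noindent
{\bf Step 1:} {\it The form $m_0h$ is a multiple of $X_0^3$.} If $\bar f(P)\neq0$, then $\ini(\gamma^*f)$ is a multiple of $X_0^6$ and we are done. Otherwise $\partial_i\bar f(P)\neq0$ for $i=1$ or $i=2$. Then $\partial_i(\gamma^*f)$ has order $5\la_0+\la_i$ and its leading form is a multiple of $X_0^5$. We have
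$$5\la_0+\la_i\leq(\la_0+\la_1+\la_2)+(\la_0-\la_1)+3\la_0<3\la_0\leq-\mu,$$
where the last inequality holds because $v(\gamma^*f)\geq6\la_0$. As $v(f+mk)\geq-\mu$, the leading form of $\partial_i(\gamma^*f)$ is that of $2mh\,\partial_i(mh)$. So $m_0h$ divides $X_0^5$.

In particular $h$ is a multiple of $X_0^{n-3}$. As $C$ is irreducible, $X_0$ does not divide $k$.

\smallskip\noindent
{\bf Step 2:} {\it A vector field.} Consider $\xi=t\gamma^{-1}\frac{d\gamma}{dt}$ as a linear vector field. It satisfies
\begin{equation}\label{ODE}
(t\partial_t-\xi)(\gamma^*f)=0,
\end{equation}
where $\partial_t$ is taken in constant coordinates. In the coordinates $X_i$ the matrix of $\xi$ is
$${\rm diag}(\la_i)+{\rm diag}(t^{-\la_i})\Bigl(t\gamma_1^{-1}\frac{d\gamma_1}{dt}\Bigr){\rm diag}(t^{\la_i})+t\frac{d\gamma_2}{dt}\gamma_2^{-1}.$$
So modulo $t\O$ it is lower triangular with diagonal entries $\la_i$. The entries below the diagonal may a priori have poles. Let $\xi_0$ be the leading coefficient of $\xi$. It is not a scalar matrix.

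Let $\Omega$ be the contraction of the constant volume form on $\C^3$ with the Euler field $\mathcal E$. Then $\omega=\Omega/w$ generates $H^0(S,K_S)$. By \eqref{BasicSextic},
$$\varphi^*\omega=\pm\det\gamma\cdot\frac{dt}{t}\wedge\frac{\iota_\xi\Omega}{w+mh}.$$
This form is regular on $C\times D$. So the section $\iota_\xi\Omega$ of $K_C+3A$ is divisible by $w+mh$.

The section $\iota_{\xi_0}\Omega$ is non-zero on $C$. Otherwise $\xi_0$ would be tangent to the plane image of $C$. As $g\geq2$ it would vanish on this image, which is not a line, and so it would be scalar. We may therefore pass to leading coefficients. By Step 1 we find that $\iota_{\xi_0}\Omega$ is divisible by $X_0^3$ on $C$.

The field $\xi_0$ preserves the line $X_0=0$. So it induces an affine vector field $\eta$ on the chart $X_0=1$, with coordinates $y,z$. We have shown that
\begin{equation}\label{Holo}
\iota_\eta(dy\wedge dz)\ \text{is a non-zero holomorphic $1$-form on }C .
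\end{equation}
If $\xi$ had a pole, then $\xi_0$ would be strictly triangular and $\eta$ would have divergence zero. The form in \eqref{Holo} would be the differential of a polynomial, which is impossible. Hence $\xi$ is regular and $\xi_0$ is its reduction.

We write $\eta=\xi_0-\la_0\mathcal E$, so that $\eta X_0=0$. On linear forms modulo $X_0$ the eigenvalues of $\eta$ are
$$a=\la_1-\la_0\quad\text{and}\quad b=\la_2-\la_0,\qquad0<a\leq b .$$
The leading coefficient of \eqref{ODE} now gives $\mu=-3\la_0$.

\smallskip\noindent
{\bf Step 3:} {\it For some form $e$ of degree $6-n$ one has}
\begin{equation}\label{Congr}
\eta k\equiv\mu k\pmod{X_0^2},\qquad\eta f\equiv2\mu f-ek\pmod{X_0^{6-n}} .
\end{equation}
Let $\theta$ be the residue along $C$ of $X_0^n\omega/G$. Its divisor is $n\cdot{\rm div}(X_0)$. On $S$ we have $\eta w=\eta f/2w$ and $\eta h=0$. So the form in \eqref{Holo} equals $\theta\cdot\Theta/X_0^{n+3}$ up to a constant, where
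$$\Theta=w\cdot\eta G=h\,\eta f-w\,\eta k .$$
Hence $\Theta$ is divisible by $X_0^3$ in the section ring $R/(F,G)$. This means that $\Theta\equiv G\cdot(cw+p)$ modulo $(F,X_0^3)$ for a constant $c$ and a ternary cubic $p$. Separating the terms with and without $w$ gives
$$h\,\eta f\equiv2chf-kp,\qquad\eta k\equiv ck-2hp\pmod{X_0^3}.$$
By the first congruence $p=he$ for some $e$. This proves \eqref{Congr} with $c$ in place of $\mu$.

To determine $c$, put $u=mh$, so that $\gamma^*f=u^2+u\cdot(k/h)+f$. By \eqref{ODE},
$$(2u+k/h)\cdot(t\partial_t-\xi)u=u\cdot\xi(k/h)+\xi f .$$
As $u$ has a pole and $\xi$ does not, the cubic form $2(t\partial_t-\xi)u$ reduces modulo $t$ to
$$\xi_0(k/h)=(\eta k+3\la_0k)/h .$$
So this rational function is a polynomial. Thus $X_0$ divides $\eta k-\mu k$, and $c=\mu$.

\smallskip\noindent
{\bf Step 4:} {\it One has $\mu>3a$ and $\mu\geq3b$.} Let $q$ be a zero of $k$ on the line $X_0=0$, of multiplicity $j$. Choose constant coordinates $(X_0:y:z)$ with $q=(0:0:1)$. By \eqref{Congr} the field $\eta$ fixes $q$. So $\eta y\equiv\alpha y$ modulo $X_0$ and $\eta z\equiv\beta z$ modulo $(X_0,y)$, where $\{\alpha,\beta\}=\{a,b\}$. The coefficient of $y^jz^{n-j}$ in \eqref{Congr} gives
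\begin{equation}\label{Eig}
\mu=j\alpha+(n-j)\beta .
\end{equation}
The points of $S$ over $q$ lie on $C$. So the smoothness of $C$ has two consequences. If $f(q)=0$, then $df$ and $dk$ are independent at $q$. If $n=5$, then $dk\neq0$ at $q$, because $h$ vanishes there to order two. Comparing further coefficients in \eqref{Congr} we find the following.
\begin{enumerate}
\item[(i)] If $f(q)\neq0$, then $\mu=3\beta$. Here we use the monomial $z^6$.
\item[(ii)] If $j\geq2$ and $dk\neq0$ at $q$, then $\mu=(n-1)\beta$. Here we use $X_0z^{n-1}$.
\item[(iii)] If $j\geq2$ and $f(q)=0$, then $f$ contains $yz^5$, and $2\mu=\alpha+5\beta$.
\end{enumerate}
In the situation of (iii), statement (ii) applies as well and gives $\alpha=(2n-7)\beta\geq\beta$. But (ii) and \eqref{Eig} give $j\alpha=(j-1)\beta$. So $j\geq2$ implies $f(q)\neq0$.

Let $n=5$. If $j\geq2$, then (i) and (ii) contradict each other. So $k$ has five distinct zeros on the line, all fixed by $\eta$. Hence $a=b$, and $\mu=5b$ by \eqref{Eig}.

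Let $n=4$ and suppose that $f(q)=0$, so that $j=1$. We may choose $y$ with $k\equiv yz^3$ modulo $(X_0,y)^2$. Then $\eta y=\alpha y$ by \eqref{Congr}, and $f$ contains the monomial $X_0z^5$. Its coefficient gives $5\beta=2\mu=2\alpha+6\beta$, which is impossible as $\alpha,\beta>0$. Hence $f(q)\neq0$ and $\mu=3\beta$. Now \eqref{Eig} gives $j\alpha=(j-1)\beta$, so $\alpha<\beta$ and $\mu=3b>3a$.

\smallskip\noindent
{\bf Step 5:} {\it Conclusion.} As $\la_0=-\mu/3$, Step 4 says that $\la_1<0$ and $\la_2\leq0$. Substitute $X_i=t^{-\la_i}Y_i$ in the identity $\gamma^*f=m(k+mh^2)+f$. The left side becomes $\tilde f(Y)$. The term $f$ on the right becomes a form over $\O$ which reduces to $\kappa Y_2^6$ for some $\kappa\in\C$. Since $\ini$ is multiplicative, $\bar f-\kappa Y_2^6$ is divisible by a form of degree $6-n\in\{1,2\}$. So $\bar f$ restricts to a square on a line or on a smooth conic. This is the desired contradiction.
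\end{proof}

\subsection{End of the Proof}
\begin{proof}[Proof of Theorem \ref{Main}]
By \cite[Thm.~A]{CG26} we may assume that $n\geq2$. If the moduli map is not quasi-finite, then $|nH|$ contains an isotrivial family of smooth curves (Remark \ref{Fibers}). By Proposition \ref{Large} we have $H^2\leq4$. By Section \ref{Reduction} we then have $(H^2,n)\in\{(4,3),(2,4),(2,5)\}$, and \eqref{Basic} holds with a non-constant $m$.

The discriminant of $\gamma^*F$ (respectively $\gamma^*f$) is a non-zero constant times a positive power of $\det\gamma$. By \eqref{Basic} (respectively \eqref{BasicSextic}) it is a polynomial in the coefficients of $m$. So $\det\gamma$ is regular wherever $m$ is regular. At the poles of $m$ it vanishes, by Propositions \ref{Quartic} and \ref{Sextic}. Thus $\det\gamma$ is a non-zero regular function on the projective curve $D$, and so it has no zeros. Hence $m$ has no poles and is constant. This contradiction proves the theorem.
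\end{proof}

\end{document}
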